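\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,textwidth=158mm,textheight=235mm,centering]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,booktabs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{standard}[theorem]{Standard theorem}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\JJ}{\mathscr J}

\title[A short proof of nonlinear spectral rigidity]{A Short Proof of Nonlinear Spectral Rigidity for Hypersurfaces in Real Space Forms}
\author{Claude}
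\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Z.~Wang recently proved a rigidity theorem for hypersurfaces in a space form of curvature $c$ that satisfy a nonlinear spectral equation with parameter $\sigma$. They are minimal if $\sigma\ge nc$, and otherwise their mean curvature obeys an explicit bound wherever its gradient is nonzero. The theorem contains Chen's conjecture for hypersurfaces. We give a short, self-contained proof of the full statement. The blow-up analysis, which is the hard part, is reduced to two monotonicity properties of a single Jacobi field along a gradient line of the mean curvature. One follows from an integration by parts and the other from a Wronskian. The proof treats all signs of $c$ at once, and it extends the minimality statement to every increasing concave analytic response law.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main results}\label{sec:intro}
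Let $N^{n+1}(c)$ be a Riemannian manifold of constant sectional curvature $c\in\R$. Let $X:M^n\to N^{n+1}(c)$ be a smooth immersion of a manifold without boundary, carrying the induced metric. We assume neither completeness nor orientability. For a local unit normal $\nu$, the conventions are
\[
 A=-\bar\nabla\nu,\qquad \tau=\tr A=nH,\qquad \Delta=\Div\nabla,\qquad
 R(U,V)=[\nabla_U,\nabla_V]-\nabla_{[U,V]}.
\]
On vector fields along $X$ put
\[
 \JJ_XV=\Delta^XV-\sum_{a=1}^n\bar R(dX(e_a),V)\,dX(e_a),
\]
where $\Delta^X$ is the trace of the second covariant derivative and $(e_a)$ is an orthonormal frame. Given $F:(0,\infty)\to(0,\infty)$ and $\sigma\in\R$, Wang \cite{Wang} considers the equation
\begin{equation}\label{eq:main}
 \JJ_XW_F=\sigma W_F\quad\text{on }\{\tau\ne0\},\qquad
 W_F=\sgn(\tau)F(|\tau|)\,\nu .
\end{equation}
Biharmonic hypersurfaces satisfy it with $F(t)=t$ and $\sigma=0$. Throughout, $\Lambda=nc-\sigma$, and CMC means that $|H|$ is constant.

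\subsection{The rigidity theorem}
\begin{definition}[{\cite[Definition~1.1]{Wang}}]
A positive real-analytic function $F$ on $(0,\infty)$ is \emph{admissible} if $R_F=tF'/F$ satisfies $R_F-tR_F'>0$ and $r_-\le R_F\le r_+$ for some constants $0<r_-\le r_+<\infty$.
\end{definition}
Put $k_F=F/(2F')=t/(2R_F)$. Since $k_F'=(R_F-tR_F')/(2R_F^2)$, an admissible law has the properties
\begin{equation}\label{eq:H}
 F\text{ is real analytic},\qquad F,\ F',\ k_F'>0,\qquad t\le 2r_+k_F(t).
\end{equation}
For $n\ge2$ they make
\[
 G(t)=k_F(t)^2+\frac{(t+k_F(t))^2}{n-1}
\]
positive, strictly increasing and unbounded. The bound $R_F\ge r_-$ gives $G(0+)=0$. So for $\Lambda>0$ the equation $G(t)=\Lambda$ has exactly one root $t_F(\Lambda)>0$.

Our purpose is to give a short proof of the main theorem of \cite{Wang}.

\begin{theorem}[Nonlinear spectral rigidity; {\cite[Theorem~1.2]{Wang}}]\label{thm:main}
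Suppose that $X$ solves \eqref{eq:main} with $F$ admissible.
\begin{enumerate}
\item[(a)] If $\sigma\ge nc$, then $X$ is minimal.
\item[(b)] If $\sigma<nc$ and $n\ge2$, then $|H|<t_F(\Lambda)/n$ wherever $dH\ne0$. A component of $M$ containing a point with $|H|>t_F(\Lambda)/n$ is CMC. Thus $|H|\le t_F(\Lambda)/n$ on every non-CMC component.
\item[(c)] Every nonminimal CMC component has $|A|^2=\Lambda$ and $|H|\le\sqrt{\Lambda/n}$.
\item[(d)] If $n=1$, the curvature is locally constant.
\end{enumerate}
\end{theorem}

\subsection{Power laws and concave laws}
The powers $F(t)=t^{p-1}$, $p>1$, have $R_F=p-1$. They are therefore admissible, and
\[
 t_F(\Lambda)=2(p-1)\sqrt{\frac{(n-1)\Lambda}{n-1+(2p-1)^2}}.
\]
For $p=2$ and $\sigma=0$, part (a) says that biharmonic hypersurfaces are minimal when $c\le0$.

Our proof of (a) never uses $r_-$, which gives a small extension.

\begin{corollary}[Concave laws]\label{cor:concave}
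Theorem~\ref{thm:main}\textup{(a)} holds for every $F$ satisfying \eqref{eq:H}. In particular it holds for every concave real-analytic $F$ with $F,F'>0$.
\end{corollary}
Examples are $\log(1+t)$ and $t/\sqrt{1+t^2}$. Neither is admissible, because $R_F\to0$ at infinity.

\subsection{Previous work and comparison of the proofs}
Chen's conjecture \cite{Chen} states that biharmonic submanifolds of Euclidean space are minimal. It was proved for hypersurfaces of $\R^4$ by Hasanis--Vlachos \cite{HV}, and for those of $\R^5$ and $\R^6$ by Fu--Hong--Zhan \cite{FHZ5,FHZ6}. The ordinary differential equations satisfied by the principal curvatures along a gradient line of $H$ appear in Koiso--Urakawa \cite{KU} and in \cite{FHZ6}. In 2026 the hypersurface case was settled for all $n$ and all $c\le0$ by Wang \cite{Wang} and by Fu--Hong--Yang \cite{FHY}. The latter credit the Euclidean case, and the idea of their main estimate, to Abraham, whose work we know only through their account.

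Both \cite{Wang} and \cite{FHY} continue the differential equations analytically and reach a contradiction at the end of the maximal interval. We keep this strategy. The flux $P$ in \eqref{eq:flux} and the first integral \eqref{eq:integral} occur in both papers. From \cite{Wang} we also take the linear equations \eqref{eq:pair} and the plan of first proving that the curvature is integrable and then summing over the ``active'' indices. The growth argument in Lemma~\ref{lem:divergence} is a variant of \cite[Lemma~2.2]{FHY2}.

The difficulty is to exclude blow-up of the curvature, and there our argument is different. Wang realizes the solution as a curve in a two-dimensional model space and studies its geometry near the endpoint. We use no such curve, and the steps correspond as follows.
\begin{center}
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}p{.56\textwidth}p{.38\textwidth}@{}}
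\toprule
In \cite{Wang} & Here\\
\midrule
Model curve, osculating centers, phase angle and support distances (Lemmas 4.2, 4.4, 4.5) & One integration by parts (Lemma~\ref{lem:monotone})\\
Terminal frame and coordinates, exclusion of tangential contact, and the active trace identity (Lemmas 4.6--4.8) & One Wronskian (Lemma~\ref{lem:sturm})\\
Constant-multiplicity neighborhoods, smooth eigenframes and a distance coordinate (Lemma 2.3) & Not needed\\
\bottomrule
\end{tabular}
\end{center}

The proof in \cite{FHY} is more elementary than Wang's, but it concerns only $F(t)=t$, $\sigma=0$. In our notation, it selects an index for which $(\kappa-\lambda_i)j_i$ stays bounded and controls the other variables by two logarithmic estimates. A monotone quotient and a Riccati barrier then handle the ranges $\kappa>\sqrt{-c}$ and $\kappa\le\sqrt{-c}$, and the sphere is treated separately. None of these steps is needed below. Moreover, the first logarithmic estimate uses a positive lower bound for $J\kappa'$. For a general law the flux bounds $Jy'$ instead, and $dy/d\kappa$ is unbounded already for powers with $p>2$. So that argument does not give Theorem~\ref{thm:main} as it stands.

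The two lemmas that replace these arguments use classical devices. Lemma~\ref{lem:monotone} is in the spirit of the Sonin--P\'olya theorem on successive extrema \cite[\S7.31]{Szego}. It is a scalar counterpart of the Tait--Kneser nesting of osculating circles \cite{GTT}, which underlies Wang's construction. Lemma~\ref{lem:sturm} is a Sturm comparison.

\subsection{Notation and the proof chain}
We use the following functions:
\[
\begin{array}{c|l}
 t=|\tau|,\ \ y=F(t)&\text{size of the mean curvature and its response}\\
 \kappa=k_F(t)&\text{principal curvature in the direction }\nabla t\\
 j_i,\ \ J=\prod_ij_i&\text{lengths of transverse Jacobi fields and their product}\\
 \lambda_i=\ell_i/j_i&\text{the other principal curvatures, }1\le i\le n-1.
\end{array}
\]
Section~\ref{sec:geometry} derives their equations along a gradient line of $t$. Section~\ref{sec:continuation} shows that if $G(t)>\Lambda$ initially, then $\kappa$ increases to infinity along the continued solution. Section~\ref{sec:endpoint} shows that this is impossible, and Section~\ref{sec:consequences} deduces the theorem. Beyond the Gauss, Codazzi and Jacobi equations, only textbook facts about ordinary differential equations are used.

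\section{Geometric equations along a gradient line}\label{sec:geometry}
In this section and the next, $F$ satisfies \eqref{eq:H} and $X$ solves \eqref{eq:main}.

\subsection{The normal and tangential equations}
The Codazzi equation $(\nabla_UA)V=(\nabla_VA)U$ gives $\Div A=\nabla\tau$, and hence $\Delta^X\nu=-\nabla\tau-|A|^2\nu$. Therefore, for any function $f$,
\[
 \JJ_X(f\nu)=\bigl(\Delta f-|A|^2f+ncf\bigr)\nu-2A\nabla f-f\nabla\tau .
\]
On $\{t>0\}$ choose $\nu$ so that $\tau=-t$. Then $W_F=-y\nu$, and \eqref{eq:main} splits into
\begin{equation}\label{eq:two}
 \Delta y=(|A|^2-\Lambda)y,\qquad A\nabla t=\kappa\nabla t .
\end{equation}

\subsection{The gradient lines}
Let $n\ge2$. On the open set $\mathcal U=\{t>0,\ \nabla t\ne0\}$ put $E=\nabla t/|\nabla t|$. Then $E\kappa>0$, and $Z\kappa=0$ for $Z\perp E$. Differentiating $AE=\kappa E$ and using Codazzi, we get for every tangent vector $Z$
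\begin{equation}\label{eq:codazzi}
 (\nabla_EA)Z=(\nabla_ZA)E=(Z\kappa)E+(\kappa-A)\nabla_ZE .
\end{equation}

\begin{lemma}[Geodesic gradient lines]\label{lem:geodesic}
On $\mathcal U$ we have $\nabla_EE=0$. The operators $A$ and $D:Z\mapsto\nabla_ZE$ on $E^\perp$ are self-adjoint and commute.
\end{lemma}
\begin{proof}
The range of $\kappa-A$ is orthogonal to $E$. By \eqref{eq:codazzi}, the self-adjoint operator $\nabla_EA$ therefore preserves $E^\perp$, and hence also the line $\R E$. Taking $Z=E$ in \eqref{eq:codazzi} shows that $V=\nabla_EE$ satisfies $AV=\kappa V$ on $\mathcal U$. Differentiate this along $E$, pair with $V$, and use \eqref{eq:codazzi} with $Z=V\perp E$:
\[
 (E\kappa)|V|^2=\ip{(\nabla_EA)V}{V}=\ip{\nabla_VE}{(\kappa-A)V}=0 .
\]
Thus $V=0$. Up to sign, $D$ is the shape operator of a level set of $t$, so it is self-adjoint. By \eqref{eq:codazzi} the product $(\kappa-A)D$ is self-adjoint as well, so its factors commute.
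\end{proof}

\subsection{Jacobi fields and the necessary system}
\begin{proposition}[The necessary system]\label{prop:system}
Let $\gamma(s)$ be the integral curve of $E$ with $\gamma(0)=x\in\mathcal U$. Near $s=0$ there are smooth functions $j_i>0$, $\ell_i$ \textup{(}$1\le i\le n-1$\textup{)} and $P>0$ such that, with $\lambda_i=\ell_i/j_i$ and $J=\prod_ij_i$,
\begin{gather}
 j_i''=-cj_i-\kappa\ell_i,\qquad \ell_i'=\kappa j_i',\label{eq:pair}\\
 y'=P/J,\qquad P'=Jy\Bigl(\kappa^2+\sum_i\lambda_i^2-\Lambda\Bigr),\label{eq:flux}\\
 \sum_i\lambda_i=-(t+\kappa).\label{eq:trace}
\end{gather}
\end{proposition}
\begin{proof}
At $x$ choose an orthonormal basis $(e_i)$ of $E^\perp$ that diagonalizes both $A$ and $D$, and extend it by parallel transport along the geodesic $\gamma$. Let $Z_i(s)$ be the image of $e_i(0)$ under the flow of $E$. The flow lines are geodesics, so $Z_i$ is a Jacobi field. It satisfies $Z_i'=\nabla_{Z_i}E\perp E$, so it stays orthogonal to $E$. The Gauss equation gives $R(Z_i,E)E=cZ_i+\kappa AZ_i$. Together with \eqref{eq:codazzi}, this yields
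\[
 Z_i''=-cZ_i-\kappa AZ_i,\qquad (AZ_i)'=(\kappa-A)Z_i'+AZ_i'=\kappa Z_i' .
\]
This is a linear system for $(Z_i,Z_i',AZ_i)$ with scalar coefficients, and all three initial values are multiples of $e_i$. By uniqueness, $Z_i=j_ie_i$ and $AZ_i=\ell_ie_i$, where $(j_i,\ell_i)$ solves \eqref{eq:pair} and $j_i(0)=1$.

Thus $A$ has eigenvalues $\kappa,\lambda_1,\dots,\lambda_{n-1}$, and $\tr A=-t$ is \eqref{eq:trace}. Also $\Div E=\sum_ij_i'/j_i=J'/J$, so $\Delta y=\Div((Ey)E)=(Jy')'/J$ along $\gamma$. With $P=Jy'>0$, the first equation in \eqref{eq:two} becomes \eqref{eq:flux}.
\end{proof}

\section{Analytic continuation and curvature divergence}\label{sec:continuation}
We now continue the functions of Proposition~\ref{prop:system}. The immersion itself is not extended.

\begin{standard}[Analytic differential equations; {\cite[\S\S2.6, 4.1]{Teschl}}]\label{std:ode}
A real-analytic vector field on an open set $\Omega\subset\R^m$ has a unique maximal integral curve through each point, and this curve is real analytic. If its forward interval of existence $[0,b)$ is bounded, then the image of $[0,b)$ lies in no compact subset of $\Omega$.
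\end{standard}

\begin{lemma}[Curvature divergence]\label{lem:divergence}
Suppose that $G(t(x))>\Lambda$ in Proposition~\ref{prop:system}. Then the solution of \eqref{eq:pair}--\eqref{eq:trace} continues analytically to an interval $[0,b)$, $b\le\infty$, on which $j_i>0$ and $t'>0$, and $t\to\infty$ as $s\uparrow b$.
\end{lemma}
\begin{proof}
Write $y'=P/J$ as $t'=P/(F'(t)J)$. Then \eqref{eq:pair} and \eqref{eq:flux} form an analytic autonomous system for $(t,P,j_i,j_i',\ell_i)$ on
\[
 \Omega=\{t>0,\ P>0,\ j_1>0,\dots,j_{n-1}>0\}.
\]
Let $[0,b)$ be the forward interval of the maximal solution. Both sides of \eqref{eq:trace} are analytic and they agree near $0$, so \eqref{eq:trace} holds on $[0,b)$. In $\Omega$ we have $t'>0$. By \eqref{eq:trace} and Cauchy--Schwarz, $\kappa^2+\sum_i\lambda_i^2\ge G(t)$. Hence
\begin{equation}\label{eq:growth}
 P'\ge\delta J,\qquad \delta=y(0)\bigl(G(t(0))-\Lambda\bigr)>0 .
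\end{equation}

Suppose that $t$ is bounded. Then so are $y$ and $\kappa$. The linear system \eqref{eq:pair} has bounded coefficients, so $j_i,j_i',\ell_i$ grow at most exponentially. In particular $J\le Ce^{\beta s}$ for some $C,\beta>0$. By \eqref{eq:growth} we have $(\log P)'\,y'=P'/J\ge\delta$, and the arithmetic--geometric mean inequality gives
\[
 (\log P)'+\frac{\beta^2}{4\delta}\,y'\ge\beta .
\]
As $y$ is bounded, $P\ge\varepsilon e^{\beta s}$ for some $\varepsilon>0$. Thus $y'=P/J\ge\varepsilon/C$, which forces $b<\infty$.

Now $j_i,j_i',\ell_i$ are bounded, so $J$ is Lipschitz. Since $1/J\le y'/P(0)$ is integrable on $[0,b)$, the limit of $J$ at $b$ is not zero. So every $j_i$ is bounded away from zero, and then $P$ is bounded by \eqref{eq:flux}. As $t$ and $P$ increase, the solution stays in a compact subset of $\Omega$. This contradicts Standard theorem~\ref{std:ode}.
\end{proof}

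\section{The endpoint theorem}\label{sec:endpoint}
The remaining step involves neither $F$ nor the normal equation.

\begin{theorem}[No monotone blow-up]\label{thm:endpoint}
Let $c\in\R$ and $0<b\le\infty$. Let $\kappa$ and finitely many pairs $(j_i,\ell_i)$ be real-analytic functions on $[0,b)$ satisfying \eqref{eq:pair}, with
\[
 j_i>0,\qquad \kappa>0,\qquad\kappa'>0,\qquad \lim_{s\uparrow b}\kappa=\infty .
\]
Put $\lambda_i=\ell_i/j_i$. Then there is no constant $C$ such that
\begin{equation}\label{eq:pinch}
 \kappa\le-\sum_i\lambda_i\le C\kappa\quad\text{on }[0,b).
\end{equation}
\end{theorem}

We keep these hypotheses throughout the section. ``Near $b$'' means on some interval $[s_*,b)$. Differentiation and \eqref{eq:pair} show that
\begin{equation}\label{eq:integral}
 (j_i')^2+\ell_i^2+cj_i^2=a_i
\end{equation}
is constant. Call $i$ \emph{active} if $\inf j_i=0$, that is, if $\liminf_{s\uparrow b}j_i=0$. For an active index, $a_i\ge cj_i^2$ gives $a_i\ge0$. For an inactive index, $\lambda_i^2\le a_i/j_i^2-c$ shows that $\lambda_i$ is bounded. The next two lemmas concern one active index, which we drop from the notation.

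\subsection{Active Jacobi fields do not oscillate}
\begin{lemma}[Monotonicity]\label{lem:monotone}
For an active index, $j'\le0$ and $\ell'\le0$ near $b$. Consequently $j\to0$, and either $\ell\ge0$ near $b$, or $\ell\le-\varepsilon$ near $b$ for some $\varepsilon>0$.
\end{lemma}
\begin{proof}
Work on an interval $(s_*,b)$ where $\kappa^2+c>0$, and suppose that $j$ has a local minimum at a point $s_0$ of it. At $s_0$ we have $j'=0$ and $\kappa\ell=-cj-j''\le-cj$. If $\ell(s_0)$ were positive, this would give $c<0$ and $\kappa^2a\le cj^2(c+\kappa^2)<0$. Hence $\ell(s_0)\le0$.

The minimum is strict, because $j$ is analytic and nonconstant. Since $\liminf_{s\uparrow b}j=0$, there is a first $s_1>s_0$ with $j(s_1)=j(s_0)$, and $j>j(s_0)$ in between. Integration by parts gives
\[
 \ell(s_1)-\ell(s_0)=\int_{s_0}^{s_1}\kappa j'\,ds
 =-\int_{s_0}^{s_1}\kappa'\bigl(j-j(s_0)\bigr)\,ds<0 .
\]
So $\ell(s_1)^2>\ell(s_0)^2$. But \eqref{eq:integral} gives $\ell(s_0)^2=\ell(s_1)^2+j'(s_1)^2$, a contradiction.

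Thus $j$ has no local minimum in $(s_*,b)$, and so it is monotone near $b$. Being positive with lower limit zero, it decreases to zero. Finally, $\ell'=\kappa j'$.
\end{proof}

\subsection{A Sturm comparison}
If $b<\infty$, let $u$ be the solution of
\[
 u''+cu=0,\qquad u(b)=0,\qquad u'(b)=-1 .
\]
Then $u(s)/(b-s)\to1$ as $s\uparrow b$. The function $u$ is the same for all indices.

\begin{lemma}[Weighted monotonicity]\label{lem:sturm}
If $b<\infty$, then for an active index $u\lambda$ is nonincreasing near $b$.
\end{lemma}
\begin{proof}
By \eqref{eq:pair}, the Wronskian $w=u'j-uj'$ satisfies $w'=\kappa u\ell$. It tends to zero at $b$, since $u,j\to0$ and $j'$ is bounded by \eqref{eq:integral}. Near $b$ we have $u>0$, and $\ell$ does not change sign by Lemma~\ref{lem:monotone}. Hence $w(s)=-\int_s^b\kappa u\ell$ satisfies $w\ell\le0$, and
\[
 (u\lambda)'=\frac{w\ell}{j^2}+\frac{u\ell'}{j}\le0 .\qedhere
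\]
\end{proof}

\subsection{The active trace}
\begin{proof}[Proof of Theorem~\ref{thm:endpoint}]
Assume \eqref{eq:pinch}, and let $S$ be the sum of the $\lambda_i$ over the active indices. The other $\lambda_i$ are bounded, so
\[
 S\to-\infty,\qquad |S|\le C\kappa+O(1).
\]
In particular, by Lemma~\ref{lem:monotone}, some active index has $\ell\le-\varepsilon<0$ near $b$. For this index $j\to0$, so $j''=-cj-\kappa\ell\ge\varepsilon\kappa/2$ near $b$. Since $j'\le0$ there, integration gives $\int_0^b\kappa\,ds<\infty$. Hence $b<\infty$ and $S$ is integrable.

On the other hand, $uS$ is negative near $b$, and it is nonincreasing there by Lemma~\ref{lem:sturm}. So $S\le-\varepsilon_1/u$ near $b$ for some $\varepsilon_1>0$. As $u\sim b-s$, the function $S$ is not integrable. This is a contradiction.
\end{proof}

\section{Consequences for the hypersurface}\label{sec:consequences}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
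First let $n\ge2$. We claim that
\begin{equation}\label{eq:key}
 G(t)<\Lambda\quad\text{at every point of }\mathcal U=\{t>0,\ \nabla t\ne0\}.
\end{equation}
If this fails at some point, then moving slightly along $\nabla t$ gives $x\in\mathcal U$ with $G(t(x))>\Lambda$. Take the solution provided by Lemma~\ref{lem:divergence}. By \eqref{eq:H} it has $\kappa'>0$ and $\kappa\to\infty$, and \eqref{eq:trace} gives \eqref{eq:pinch} with $C=1+2r_+$. This contradicts Theorem~\ref{thm:endpoint} and proves \eqref{eq:key}. The strict bound in (b) follows, since it is trivial where $H=0$.

Put $t_*=t_F(\Lambda)$ if $n\ge2$ and $\Lambda>0$, and $t_*=0$ otherwise. Then $\nabla t=0$ on the open set $\{t>t_*\}$. For $n\ge2$ this follows from \eqref{eq:key}. For $n=1$ it follows from \eqref{eq:two}, because $A=-t$ and $\kappa>0$. So for each $t_1>t_*$, the level set $\{t=t_1\}$ of the continuous function $t=n|H|$ is both open and closed in $M$. Thus a component containing a point with $t>t_*$ is CMC. This proves (d) and the rest of (b).

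If $t$ is a positive constant on a component, then \eqref{eq:two} gives $\Lambda=|A|^2\ge nH^2>0$, which is (c). Finally, let $\Lambda\le0$. Then $t_*=0$, so every component is CMC, and by the last inequality none is nonminimal. This is (a).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:concave}]
The proof of (a) used only \eqref{eq:H}. If $F$ is concave with $F,F'>0$, then $2k_F'=1-FF''/(F')^2\ge1$. Also $F(t)-tF'(t)\ge F(0+)\ge0$, so $t\le2k_F(t)$. Hence \eqref{eq:H} holds with $r_+=1$.
\end{proof}

\section{Scope and limitations}
Theorem~\ref{thm:main} is Wang's result. The contribution of this paper is the proof, together with Corollary~\ref{cor:concave}. The paper \cite{Wang} also contains umbilical examples showing that the range $\sigma\ge nc$ is sharp, and a local rigidity theorem for geodesic spheres and Clifford hypersurfaces. These are independent of Theorem~\ref{thm:main} and are not reproved here.

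Estimate \eqref{eq:growth} requires $G(t)>\Lambda$. The argument therefore says nothing about non-CMC solutions below that threshold. In particular, it does not decide whether every biharmonic hypersurface of a sphere is CMC.

\end{document}
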